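\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\mathtt s}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}
\newcommand{\lL}{\mathtt L}
\newcommand{\lM}{\mathtt M}
\newcommand{\lR}{\mathtt R}
\newcommand{\Xo}{X_T^{\mathrm{odd}}}
\newcommand{\Xe}{X_T^{\mathrm{even}}}

\title{Topological completely positive entropy in mixing $\mathbb Z^2$-SFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that topological completely positive entropy (TCPE) is coanalytic complete among the mixing $\Z^2$-SFTs, and even among those which are linearly block gluing and have dense periodic points. The TCPE ranks of these SFTs are exactly the computable successor ordinals. The linear rate is optimal: for SFTs which glue $n$-blocks across a gap of $cn$ with $c<1$, TCPE coincides with uniform positive entropy and is arithmetic.
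\end{abstract}

\maketitle

\section{Introduction}

A $\Z^2$-shift of finite type (SFT) can host arbitrary computations, and so its dynamical properties tend to be as complicated as their definitions allow. Mixing hypotheses work against this. A computation needs rigid structure, while mixing demands that any two patterns fit together once they are far enough apart. Gangloff and Sablik \cite{GS} measured the strength of this demand by the size $f(n)$ of the gap needed to glue two $n\times n$ blocks. They found that every entropy of a $\Z^2$-SFT is already attained with a linear gap. Salo and T\"orm\"a \cite{ST} recently showed that a wide range of gap functions occur, including many sublinear ones.

Here we study how mixing affects topological completely positive entropy (TCPE), Blanchard's \cite{Bl92} requirement that every nontrivial factor have positive entropy. Barbieri and Garc\'ia-Ramos \cite{BGR} attached an ordinal rank to each system with TCPE. Rank 1 is uniform positive entropy (UPE). They realized every nonzero countable ordinal as a rank, and Salo \cite{Salo} did so with $\Z$-subshifts. Westrick \cite{W} proved that TCPE is $\Pi^1_1$-complete in the $\Z^2$-SFTs, and that their ranks are exactly the nonzero computable ordinals.

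Westrick's examples owe their rank to pairs of patterns which never appear in a common configuration, so they are not even transitive. With mixing, less is known. Barbieri and Garc\'ia-Ramos gave a weakly mixing $\Z^3$-SFT of rank 3. Darji and Garc\'ia-Ramos \cite{DGR} built mixing Cantor systems of unbounded rank, and also observed that TCPE reduces to UPE for mixing maps of graphs. We know of no earlier mixing SFT, in any dimension, of rank above 3. Our first theorem shows that Westrick's result survives under a strong form of mixing.

\begin{theorem}\label{thm:complete}
TCPE is $\Pi^1_1$-complete in the set of mixing $\Z^2$-SFTs. In fact, there is an algorithm which takes a computable tree $T$ to a $10^6n$-block gluing $\Z^2$-SFT with dense periodic points, which has TCPE if and only if $T$ is well-founded.
\end{theorem}

Mixing does leave a trace on the hierarchy, and we can say exactly what it is.

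\begin{theorem}\label{thm:ranks}
For an ordinal $\alpha$, the following are equivalent.
\begin{enumerate}
\item $\alpha$ is a computable successor ordinal.
\item $\alpha$ is the TCPE rank of a transitive $\Z^2$-SFT.
\item $\alpha$ is the TCPE rank of a $10^6n$-block gluing $\Z^2$-SFT with dense periodic points.
\end{enumerate}
\end{theorem}

Both theorems extend to $\Z^d$ for all $d\geq 2$ (Corollary \ref{cor:d}). In the plane, they fail for every gap function of smaller order.

\begin{theorem}\label{thm:short}
Let $X$ be an $f$-block gluing $\Z^2$-SFT, where $\limsup f(n)/n<1$. Then $X$ has TCPE if and only if it has UPE, if and only if it has a fully supported invariant measure. In particular, on these SFTs TCPE is equivalent to an arithmetic property.
\end{theorem}

The constant 1 in Theorem \ref{thm:short} cannot be raised. We have not determined the smallest constant that could replace $10^6$ in the first two theorems; see Question \ref{q}.

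Several ingredients come from earlier work. Drawing an SFT on a deformable grid is an idea of Pavlov \cite{Pav}, used in \cite{W}, and a related distortion gives block gluing in \cite{GS}. Controlling the rank by a lexicographic order built from a fattened tree follows \cite{W}. Joining the two ends of an order to adjust the rank is borrowed from \cite{Salo}. The main new device is to \emph{pin} the deformable grid along certain columns. This leaves enough freedom to glue any two blocks, but keeps the grid rigid where the rank is recorded. We do not use the constructions of \cite{W} or any self-simulating tileset.

\section{Preliminaries}

\subsection{Subshifts and TCPE}

We write $\|\cdot\|$ for the sup norm and $B_n=[-n,n]^2\cap\Z^2$. An \emph{$n$-block} of a $\Z^2$-subshift $X$ is a pattern on $[0,n)^2$ which appears in $X$. Following \cite{GS}, $X$ is \emph{$f$-block gluing} if for all $n$-blocks $u,v$ and all $t\in\Z^2$ with $\|t\|\geq n+f(n)$, some configuration of $X$ has $u$ at the origin and $v$ at $t$. Such a subshift is mixing, and hence \emph{transitive}, meaning that it has a dense orbit. A point is \emph{periodic} if its orbit is finite. A subshift with dense periodic points has a fully supported invariant measure.

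Let $S_0$ be an equivalence relation on a compact metrizable space. Its \emph{hierarchy} is defined by letting $S_{2\beta+1}$ be the topological closure of $S_{2\beta}$, letting $S_{2\beta+2}$ be the transitive closure of $S_{2\beta+1}$, and taking unions at limits. Here $2\beta$ is the ordinal product, so $2\lambda=\lambda$ for limit $\lambda$, and each successor ordinal has the form $2\delta+1$ or $2\delta+2$. The even stages are equivalence relations, and the hierarchy stabilizes at a countable stage. If a continuous map sends $S_0$ into $S'_1$, then by induction it sends $S_\beta$ into $S'_\beta$ for all $\beta\geq1$. A set is \emph{$S_\beta$-saturated} if no pair in $S_\beta$ has exactly one member in it.

For a subshift $X$, let $E_1$ be the closed relation consisting of the entropy pairs and the diagonal, and define $E_\beta$ for $\beta>1$ by the same rules. Then $X$ has TCPE if and only if $E_\beta=X^2$ for some $\beta$, and it has UPE if and only if $E_1=X^2$ \cite{Bl93,KL,BGR}. The least such $\beta$ is the \emph{TCPE rank}. Let $E_0$ be the \emph{homoclinic} relation, which holds when two configurations differ at only finitely many sites. All we need to know about entropy pairs is the following case of \cite[Theorem 4.2]{BGR}.

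\begin{theorem}[Barbieri and Garc\'ia-Ramos]\label{thm:BGR}
Let $X$ be a $\Z^d$-SFT. Both members of any entropy pair lie in the support of an invariant measure. If $X$ has a fully supported invariant measure, then $E_1=\overline{E_0}$.
\end{theorem}

\subsection{Effective descriptive set theory}

Our reference is \cite{Sacks}. Trees are nonempty subtrees of $\omega^{<\omega}$. In a well-founded tree, leaves have rank 0, and the rank of any other node is the least ordinal above the ranks of its children. The rank of the tree is that of its root, and ill-founded trees have rank $\infty$. Every computable ordinal is the rank of a computable tree, and there is a uniformly computable sequence of trees for which well-foundedness is $\Pi^1_1$-complete. From \cite[Section 2.2]{W} we use two facts: TCPE is a $\Pi^1_1$ property of $\Z^d$-SFTs, and the TCPE rank of such an SFT is a computable ordinal.

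We write $P^{(\beta)}$ for the $\beta$th Cantor--Bendixson derivative of $P$, and $[w]$ for the set of elements of $2^\omega$ which extend the word $w$.

\begin{lemma}\label{lem:classes}
From a computable tree $T$ of rank $\delta$ one can compute a uniformly $\Pi^0_1$ sequence $P_1\subseteq P_2\subseteq\cdots\subseteq 2^\omega$ such that, for each countable $\beta$, some $P_k^{(\beta)}$ is nonempty if and only if $\beta<\delta$.
\end{lemma}

\begin{proof}
Fix a computable $\pi:\omega\to\omega$ which takes every value infinitely often, and let $T^*=\{\sigma:\pi\circ\sigma\in T\}$. The rank of $\sigma$ in $T^*$ is that of $\pi\circ\sigma$ in $T$. Put $w_\sigma=0^{\sigma(0)}1\cdots0^{\sigma(|\sigma|-1)}1$. Let $P_k$ be the set of $z$ such that $z$ begins with $0^i1$ for some $i<k$, and $\sigma\in T^*$ whenever $z\in[w_\sigma]$.

If $T$ is ill-founded, then $P_k$ is uncountable for large $k$. Otherwise $P_k$ consists of the points $w_\sigma0^\infty$ with $\sigma\in T^*$ nonempty and $\sigma(0)<k$. A node of $T^*$ has rank above $\beta$ exactly when it has infinitely many children of rank at least $\beta$. By induction, such a point lies in $P_k^{(\beta)}$ exactly when $\sigma$ has rank at least $\beta$.
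\end{proof}

\subsection{SFT computation}

Our computations are carried out by a cellular automaton which reads one input letter at each step. Suppose we have maps $F_x:\Gamma^3\to\Gamma$ for $x\in\{\ls,\lb,0,1\}$. For a word $y=x_1\cdots x_n$, let $F_y:\Gamma^{2n+1}\to\Gamma$ be the result of applying the local rules $F_{x_1},\dots,F_{x_n}$ in that order. Given $H\subseteq\Gamma$ and $k\geq1$, call a binary word $w$ \emph{$k$-certified} if $F_{\ls^{k-1}\lb w}(g)\in H$ for \emph{some} $g$. It will be important that $g$ is unrestricted.

\begin{lemma}\label{lem:CA}
From $(P_k)$ one can compute a finite set $\Gamma$, a subset $H$, maps $F_x$ and an involution $*$ of $\Gamma$ such that:
\begin{enumerate}
\item if $w$ is $k$-certified, then $[w]\cap P_k=\emptyset$;
\item if $z\notin P_k$, then all sufficiently long prefixes of $z$ are $k$-certified;
\item $H^*=H$ and $F_x(\gamma_1,\gamma_2,\gamma_3)^*=F_x(\gamma_3^*,\gamma_2^*,\gamma_1^*)$.
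\end{enumerate}
\end{lemma}

\begin{proof}
Take a Turing machine with one head, a one-way infinite tape pointing upward, a work track, and two read-only tracks. The \emph{base} track holds a marker, then $n$ tallies, then a blank. The \emph{oracle} track holds $z\in2^\omega$. The machine first walks up to the blank, and then halts if and only if $z\notin P_{n+1}$.

A state in $\Gamma$ describes one tape cell, possibly with a head and possibly with a signal called a writer. The rule $F_\ls$ erases everything but the base track, and turns a blank into a tally if the cell below is not blank. The rule $F_\lb$ erases everything but the base track, and places a head and a writer on each marker. Under $F_0$ or $F_1$, each writer records the input bit on the oracle track and moves up one cell. Each head waits for one step and then runs the machine, so it sees only oracle cells which have been written. A head or writer which tries to enter a marker from below disappears, and a halted head stays put. Let $H$ be the set of states containing a halted head.

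After $k-1$ applications of $F_\ls$ to any column of states, the $k-1$ cells above each marker are not blank. So a head which halts while $w$ is read has found $n\geq k-1$ tallies and verified that $[w]\cap P_{n+1}=\emptyset$. Since $P_k\subseteq P_{n+1}$, this gives (1). For (2), start from a single marker among blanks, placed so that the head halts at the central cell.

To obtain (3), take two copies of $\Gamma$, interchanged by $*$, and one extra state $\dagger\notin H$. Use the given rules on triples from the first copy and their mirror images on triples from the second. Send all other triples to $\dagger$. This does not change which words are certified.
\end{proof}

\subsection{Overview of the paper}

Section \ref{sec:obstructions} proves that transitive systems have no limit ranks, and proves Theorem \ref{thm:short}. Section \ref{sec:family} contains the construction.

We begin there with space-time diagrams of a reversible rewriting system on bi-infinite rows. Certain cells of a row are pinned, and each pinned cell has a label, which is read from the letters to its right. Rewriting moves a label along a linear order, but never across a point of one of the classes $P_k$. Each round of topological and transitive closure overcomes one Cantor--Bendixson derivative of these obstacles.

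We then draw the diagrams on a deformable grid. Whole rows may slide sideways, which steers the columns of one block around another block. Between pinned columns the grid may also be sheared, which steers the rows. Together these give block gluing. Along a pinned column only the sliding is allowed, and the sliding of a row can be read arbitrarily far away. So no finite change can displace a permanently pinned column, and this is what keeps the rank high.

\section{What mixing rules out}\label{sec:obstructions}

\begin{prop}\label{prop:nolimit}
The TCPE rank of a transitive $\Z^d$-subshift is not a limit ordinal.
\end{prop}

\begin{proof}
Suppose $E_\lambda=X^2$ with $\lambda$ a limit, and let $x$ have a dense orbit. Some even $\beta<\lambda$ satisfies $(x,gx)\in E_\beta$ for each of the $d$ generators $g$. As $E_\beta$ is an equivalence relation invariant under the diagonal action, it contains $(gx,hx)$ for all $g,h\in\Z^d$. Hence $E_{\beta+1}=X^2$, and $\beta+1<\lambda$.
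\end{proof}

The next proof combines repeated gluing with the familiar pigeonhole argument on boundary patterns.

\begin{proof}[Proof of Theorem \ref{thm:short}]
We first show that $E_0$ is dense in $X^2$. Fix $n$-blocks $u\neq v$. Choose $0<c<1$ with $f(N)\leq cN$ for large $N$, and then $1<\mu<2$ with $\mu^2>c\mu+2$. For $A$ large, the numbers $N_k=\lceil A\mu^k\rceil$ satisfy $N_0\geq n$ and
\[N_{k+1}\geq 2N_{k-1}+f(N_k).\]

We claim that for each $k\geq1$, some rectangle with sides $N_k$ and $N_{k-1}$ contains $2^{k-1}$ disjoint $n\times n$ squares such that every way of filling them with $u$ and $v$ appears in $X$. This is clear for $k=1$. Given such a rectangle, say of width $N_k$, put a second copy above it with $f(N_k)$ rows in between. A filling of the lower copy extends to an $N_k$-block with the same top edge, and a filling of the upper copy extends to an $N_k$-block with the same bottom edge. These two blocks can be glued. Both copies fit in a rectangle with sides $N_k$ and $N_{k+1}$, which proves the claim.

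There are $2^{2^{k-1}}$ fillings, but only $2^{O(\mu^k)}$ patterns on a border of fixed thickness around the rectangle. So for large $k$, two different fillings occur in configurations with the same border. If the border is thick enough, we may copy the inside of one configuration into the other. The result is a homoclinic pair showing $u$ and $v$ at the same position. By shift invariance, $E_0$ is dense.

If $X$ has a fully supported invariant measure, Theorem \ref{thm:BGR} now gives UPE, and UPE implies TCPE. Conversely, some invariant measure has a support $Y$ containing all other supports. By Theorem \ref{thm:BGR}, the union of $Y^2$ and the diagonal is a closed equivalence relation containing $E_1$. So TCPE forces $Y=X$.

Finally, $Y=X$ says that for each block $u$ of $X$ there is a rational $\varepsilon>0$ such that, for infinitely many $N$, some $N$-block contains $\varepsilon N^2$ copies of $u$. This is arithmetic.
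\end{proof}

Ledrappier's shift \cite{Led}, defined by $x(i,j+1)=x(i,j)+x(i+1,j)$ over $\mathbb F_2$, shows that the constant 1 is sharp. It has zero entropy and a fully supported Haar measure. Identify the coordinate $(i,j)$ with $t^i(1+t)^j$. The linear functionals of an $n$-block are then polynomials of degree at most $2n-2$. An equation $p=t^a(1+t)^bq$ between two nonzero such polynomials forces $|a|,|b|\leq2n-2$. Hence this shift is $(n-1)$-block gluing.

\section{A family of linearly block gluing $\Z^2$-SFTs}\label{sec:family}

Fix a computable tree $T$ of rank $\delta$, with $P_k,\Gamma,H,F_x$ as in Lemmas \ref{lem:classes} and \ref{lem:CA}. We define two SFTs $\Xo$ and $\Xe$, which differ in a single rule. We write $X$ for either one.

\subsection{Definition of the family}

A \emph{row} is a bi-infinite sequence of cells. Each cell is \emph{pinned} or \emph{unpinned}, and carries one of the letters
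\[\ls,\quad \la^+,\ \la^-,\quad \lb^+,\ \lb^-,\quad 0,\ 1,\quad \lL,\ \lM,\ \lR.\]
A cell is \emph{blank} if it is unpinned and has letter $\lL$. A row is \emph{finite} if all but finitely many of its cells are blank.

A \emph{move} changes either the letter or the pin of one cell, in one of the following reversible ways. ``Before $x$'' means that the right neighbor has letter $x$, and ``after $x$'' means that the left neighbor does. Throughout, $\epsilon\in\{+,-\}$.

\begin{enumerate}
\item[(M1)] Before $\lL$: $\lL\leftrightarrow0$ or $\lM\leftrightarrow1$. Before $\lR$: $0\leftrightarrow\lM$ or $1\leftrightarrow\lR$.
\item[(M2)] After $0$, $1$ or $\lb^\pm$: $\lL\leftrightarrow\lR$.
\item[(M3)] Before $\lL$: $\la^\epsilon\leftrightarrow\lb^\epsilon$.
\item[(M4)] After $0$, $1$ or $\lb^\pm$: any change within $\{\lR,\la^\pm,\lb^\pm\}$.
\item[(M5)] Before $\la^\epsilon$: $\lb^\epsilon\leftrightarrow\ls$. If $\epsilon=-$, the cell must be unpinned.
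\item[(M6)] After $\lL$, $\lM$, $\lR$ or $\la^\pm$: any change of letter, except that a pinned cell may not change to or from $\ls$.
\item[(M7)] After $\ls$: any change within $\{0,1,\lL,\lM,\lR,\la^+\}$.
\item[(M8)] Before $\la^-$: a cell with letter $\ls$ gains or loses its pin.
\item[(M9)] In $\Xo$ only: a cell with a letter other than $\ls$ gains or loses its pin.
\end{enumerate}

\begin{definition}
A \emph{diagram} is a triple $(r,c,e)$ of functions on $\Z^2$, where each $r(\cdot,j)$ is a row, $c$ takes values in $\Gamma\cup\{\varnothing\}$, and $e$ takes values in $\Z^2$, subject to three rules.
\begin{enumerate}
\item[(D1)] If $r(i,j)\neq r(i,j+1)$, then this change is a move, and cells $i\pm1$ are the same in the two rows. If the move is {\rm(M2)}, then $c(i-1,j)$ or $c(i-1,j+1)$ is in $H$.
\item[(D2)] Call $(i,j)$ \emph{bound} if the letters at $(i-1,j)$ and $(i,j)$ are $\ls\ls$, or $\ls\lb^\pm$, or one of $0,1,\lb^\pm$ followed by a bit. If $(i,j)$ is bound and $c(i,j)\neq\varnothing$, then the cells $(i-1,j-1)$, $(i-1,j)$, $(i-1,j+1)$ all have the same letter, their $c$-values $\gamma_1,\gamma_2,\gamma_3$ lie in $\Gamma$, and $c(i,j)=F_x(\gamma_1,\gamma_2,\gamma_3)$. Here $x$ is the letter at $(i,j)$, without its sign.
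\item[(D3)] $\|e(v)-e(v')\|\leq\|v-v'\|$ for all $v,v'$. If $(i,j)$ or $(i,j+1)$ is pinned, then $e(i,j)=e(i,j+1)$.
\end{enumerate}
A diagram is \emph{static} if $r$ and $e$ do not depend on $j$ and $c\equiv\varnothing$.
\end{definition}

These rules are local. They are preserved by adding a constant to $e$. They are also preserved by reflection in a horizontal line, provided that $*$ is applied to $c$.

\begin{lemma}\label{lem:cone}
Suppose row $j$ of a diagram contains $\ls^k\lb^\epsilon w$, with $k\geq1$ and $w$ binary, and the $c$-value at the last cell of this word is in $H$. Then $w$ is $k$-certified.
\end{lemma}

\begin{proof}
Consider the triangle with apex at the last cell, which widens by one cell on each side at each step to the left, and ends at the column of the first $\ls$. Apply (D2) column by column from the apex, and within each column outward from row $j$. We find that every cell of the triangle has a $c$-value in $\Gamma$ and the same letter as the cell of row $j$ in its column, and that all cells outside the leftmost column are bound. So the value at the apex is $F_{\ls^{k-1}\lb w}(g)$, where $g$ is the leftmost column.
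\end{proof}

Next we draw diagrams in the plane. A \emph{drift} is any $\theta\in\{-1,0,1\}^\Z$. Define $\Theta$ by $\Theta(0)=0$ and $\Theta(j+1)-\Theta(j)=\theta(j)$, and put
\[p(i,j)=10\,(i,j)+(\Theta(j),0)+e(i,j).\]
Then $\|p(v)-p(v')\|\geq8\|v-v'\|$. The \emph{realization} of the diagram with drift $\theta$ is the following configuration. At the \emph{vertex} $p(i,j)$ it records $r(i,j)$, $c(i,j)$, $\theta(j)$, and the increments $e(i+1,j)-e(i,j)$ and $e(i,j+1)-e(i,j)$. All other sites carry a background symbol. Let $X$ be the set of all realizations.

Every site lies within distance 6 of a vertex. Indeed, take a vertex nearest to the site in the $\ell^1$ norm. If one coordinate were off by at least 7, a step to a neighboring vertex would reduce that error by at least 3 and change the other by at most 2.

\begin{prop}
$X$ is an SFT, and its forbidden patterns can be computed from $T$.
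\end{prop}

\begin{proof}
The symbol at a vertex specifies where its east and north neighbors should be. Call the non-background sites of a configuration vertices, and impose the following local conditions.
\begin{itemize}
\item Every site is within distance 6 of a vertex, and distinct vertices are at distance at least 8.
\item The east and north neighbors of a vertex are vertices. Every vertex is the east neighbor of a vertex and the north neighbor of a vertex. The two neighbor maps commute.
\item A vertex and its east neighbor have the same drift value, and (D1)--(D3) hold when read along the neighbor maps.
\end{itemize}
Realizations satisfy these conditions. Conversely, under these conditions the neighbor maps are commuting bijections, since vertices are well separated. The orbit of any vertex is therefore the vertex set of a realization, with the same symbols. It comes within distance 6 of every site, so there are no other vertices.
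\end{proof}

The proof also shows that we may declare any vertex of $x\in X$ to be $p(0,0)$, and that this choice determines the diagram and the drift.

\subsection{Gluing and periodic points}

An \emph{$m$-patch} is a diagram which agrees outside $B_m$ with a static diagram whose columns with $|i|>m$ are blank and have $e=0$.

\begin{lemma}\label{lem:patch}
For $n\geq1$, every diagram agrees on $B_{n+1}$ with a $25n$-patch, after a constant is added to $e$.
\end{lemma}

\begin{proof}
Let $N=n+1$ and $h=3N+1$. Translate so that the box to be preserved is $[1,2N+1]\times[-N,N]$, and normalize $e(0,0)=0$. Write $\langle j\rangle_a$ for the point of $[-a,a]$ nearest to $j$, and put
\[\tau(i)=\max(h-|i|,0),\qquad \rho(i,j)=\bigl(\langle i\rangle_h,\langle j\rangle_{\tau(i)}\bigr).\]
The map $\rho$ is 1-Lipschitz. It fixes the triangle $\Delta=\{(i,j):1\leq i\leq h,\ |j|\leq\tau(i)\}$, which contains our box. Let $r'=r\circ\rho$ on columns $1,\dots,h$, and make all other columns blank. Let $c'=c$ on $\Delta$ and $c'=\varnothing$ elsewhere. Let $e'=e\circ\rho$.

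We check that $(r',c',e')$ is a diagram. Rule (D3) holds because $r$ and $e$ are reparametrized in the same way in each nonblank column. For (D2), a bound cell of $\Delta$ has $i\geq2$, so the three cells to its left are in $\Delta$.

For (D1), suppose cell $i$ changes between rows $j$ and $j+1$ of $r'$. Then $(i,j)$ and $(i,j+1)$ are in $\Delta$, so $i<h$ and the same change occurs in $r$. In $r$ the right neighbor is unchanged during this step. At least one of $(i+1,j)$, $(i+1,j+1)$ lies in $\Delta$, so in $r'$ the right neighbor has that same value in both rows. If $i\geq2$, the left neighbor and its $c$-values are also as before. If $i=1$, the left neighbor is now $\lL$, and any move which relied on the old left neighbor becomes an instance of (M6).

The function $e'$ is constant on each of the half-planes $i\geq h$ and $i\leq-h$, with norm at most $h$. Modify it there so that it reaches $0$ within $h$ more columns on each side. The resulting diagram is static for $j\geq h$, and also for $j\leq-h$. Replace the part above row $h+1$ by the mirror image of the part below. Now all rows with $j\leq-h$ or $j\geq3h+2$ are identical. After translating back we have a $25n$-patch.
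\end{proof}

Let $u$ be an $n$-block of $x\in X$, and choose $p(0,0)$ within distance 6 of the corner of $u$. No vertex $p(v)$ with $v\notin B_n$ can lie in the block. So Lemma \ref{lem:patch} gives a patch and a drift whose realization contains $u$, with its corner within distance 6 of $p(0,0)$. This occurrence of $u$ depends only on the patch and the drift restricted to $B_{n+1}$, and adding a constant to $e$ merely translates it.

\begin{prop}\label{prop:gluing}
$X$ has dense periodic points and is $10^6n$-block gluing.
\end{prop}

\begin{proof}
Put $m=25n$. Given an $n$-block, take an $m$-patch for it as above. Repeat the restriction of the patch and drift to $B_{m+1}$ periodically in both directions. This is a diagram, and its realization is a periodic point containing the block.

Now take two $n$-blocks, with $m$-patches and drifts, and a displacement $t$ with $\|t\|\geq10^6n$. Let $|I|,|J|\geq5m$. Form a diagram with the first patch centered at $(0,0)$ and the second centered at $(I,J)$, each supplying its own $2m+1$ entire columns. Make the other columns blank and static. Add a constant $\eta$ to $e$ on the second patch. We can interpolate $e$ across the columns between the patches whenever
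\[\|\eta\|\leq|I|-3m.\]
Copy the two drifts on the rows within distance $m$ of $0$ and of $J$, respectively. The remaining drift values are free, so we can give $\Theta(J)$ any integer value with
\[|\Theta(J)|\leq|J|-5m.\]

In each patch $\|e(0,0)\|\leq m+1$. Hence the two blocks have displacement $t$ provided that
\[10\,(I,J)+(\Theta(J),0)+\eta=t',\]
for a certain $t'=(t_1',t_2')$ with $\|t'-t\|\leq2m+14$. In particular $\|t'\|\geq20000m$.

If $|t_1'|\geq1000m$, choose $I$ nearest to $t_1'/10$, choose $J$ nearest to $t_2'/10$ subject to $|J|\geq5m$, and let $\Theta(J)=0$. The required $\eta$ has norm at most $50m$, while $|I|\geq100m$.

Otherwise $|t_2'|\geq20000m$. Choose $I=5m$, choose $J$ nearest to $t_2'/10$, and let $\Theta(J)=t_1'-50m$. Then $|\Theta(J)|\leq1050m$ and $|J|\geq2000m$, and the required $\eta$ has norm at most 5.
\end{proof}

By Theorem \ref{thm:BGR}, the TCPE hierarchy of $X$ is therefore the hierarchy of the homoclinic relation $E_0$.

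\subsection{Labels and lower bounds on the rank}

Let $\mathcal C$ consist of the infinite binary sequences together with the finite words $w\lL$, $w\lM$, $w\lR$, for $w$ binary. Order it lexicographically by
\[\lL<0<\lM<1<\lR.\]
It is compact in the order topology, which is also the topology of agreement on prefixes. Its pairs of consecutive elements are
\begin{equation}\label{eq:tour}
w\lL<w0\lL,\qquad w0\lR<w\lM,\qquad w\lM<w1\lL,\qquad w1\lR<w\lR.
\end{equation}
Let $\Lambda$ be the one-point compactification, by a point $\infty$, of the set of triples $(k,\epsilon,z)$ with $k\geq1$ and $z\in\mathcal C$. Put $\bot=(1,-,\lL)$ and $\top=(1,+,\lL)$.

\begin{definition}
The \emph{label} of a cell in a row is $\bot$ if the cell is unpinned, and $\top$ if it is pinned with a letter other than $\ls$. Otherwise we read to the right, starting at the cell. If we see $\ls^\infty$, the label is $\infty$. If we see exactly $k$ letters $\ls$ and then $x$, the label is
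\begin{itemize}
\item $(k,-,\lL)$, if $x=\la^-$;
\item $(k,+,\lL)$, if $x\in\{0,1,\lL,\lM,\lR,\la^+\}$;
\item $(k,\epsilon,z)$, if $x=\lb^\epsilon$. Here $z$ is the maximal string of bits after $x$, followed by the next letter if there is one. If that letter is not $\lL$ or $\lM$, it is read as $\lR$.
\end{itemize}
\end{definition}

The label depends continuously on the row. The following pairs of labels are called \emph{linked}:
\begin{itemize}
\item $(k,\epsilon,z)$ and $(k,\epsilon,z')$, when $z,z'$ are consecutive in $\mathcal C$;
\item $(k,\epsilon,w\lL)$ and $(k,\epsilon,w\lR)$, when $w$ is $k$-certified;
\item $(k,\epsilon,\lR)$ and $(k+1,\epsilon,\lL)$;
\item for $\Xo$ only, $\bot$ and $\top$.
\end{itemize}
Let $\approx$ be the equivalence relation generated by the links.

\begin{lemma}\label{lem:label}
In a diagram, the labels of $(i,j)$ and $(i,j+1)$ are equal or linked.
\end{lemma}

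\begin{proof}
Suppose first that in one of the two rows, cell $i$ is not a pinned $\ls$. If this is so in both rows, the label can change only by (M9), which exchanges $\bot$ and $\top$. If it is so in just one row, the move at $i$ is (M8), or (M5) with $\epsilon=+$. The right neighbor is then unchanged, and the label is $\bot$ in both rows or $\top$ in both rows.

Now let cell $i$ be a pinned $\ls$ in both rows, and consider the cells read in row $j$. Move (M6) applies to none of them. From the other moves we see that only the last two cells read can change their letters, and that no letter changes if infinitely many cells are read. The last two are adjacent, so at most one changes. If an extra cell has to be read in row $j+1$, it is the right neighbor of the changed cell and so is unchanged.

Suppose the changed cell is in the initial run of letters $\ls$ or immediately follows it. Then (M1), (M3) and (M7) preserve the label, and (M5) exchanges some $(k,\epsilon,\lR)$ with $(k+1,\epsilon,\lL)$. No other change of letter applies.

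Suppose the changed cell comes later. Then (M1) moves $z$ along one of the pairs \eqref{eq:tour}. Move (M2) exchanges $w\lL$ and $w\lR$, where $w$ is $k$-certified by (D1) and Lemma \ref{lem:cone}. Moves (M3), (M4) and (M5) exchange letters which are all read as $\lR$. Move (M7) does not apply.
\end{proof}

For $x\in X$, let $\ell(x)$ be the label of the vertex at the origin, or $\bot$ if the origin is not a vertex. The map $\ell:X\to\Lambda$ is continuous. The next lemma is the reason for the pins.

\begin{lemma}\label{lem:rigid}
If $x$ and $y$ are homoclinic, then $\ell(x)\approx\ell(y)$.
\end{lemma}

\begin{proof}
We may assume $\ell(x)\not\approx\bot$. Choose the diagram of $x$ with $p_x(0,0)=(0,0)$. By Lemma \ref{lem:label}, every cell in column 0 has a label equivalent to $\ell(x)$, and so is pinned. Thus $e_x(0,j)=0$ for all $j$.

Choose $N$ so large that $x$ and $y$ agree at $p_x(v)$ for all $v\notin B_N$. The complement of $B_N$ is connected, and the symbols determine the neighbor maps. So we can choose the diagram of $y$ to have the same vertex positions and symbols as that of $x$ outside $B_N$. Every row of the diagram meets this complement, so the two drifts are equal. Hence $e_x=e_y$ outside $B_N$.

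Row $-N-1$ is the same in both diagrams. By Lemma \ref{lem:label}, every cell in column 0 of the diagram of $y$ has a label equivalent to $\ell(x)$, and so is pinned. Therefore $e_y(0,0)=e_y(0,-N-1)=0$. So $p_y(0,0)$ is the origin, and $\ell(y)\approx\ell(x)$.
\end{proof}

Let $\Omega$ be the set of pairs $(k,z)$ with $k\geq1$ and $z\in\mathcal C$, ordered lexicographically, with a greatest element $\infty$ adjoined. Let $\phi:X\to\Omega$ be $\ell$ with the sign deleted. On $\Xe$, also let $\phi_\epsilon(x)=\phi(x)$ if $\ell(x)$ has sign $\epsilon$, and $\phi_\epsilon(x)=\infty$ otherwise. These maps are continuous.

\begin{lemma}\label{lem:saturated}
Let $\psi$ be $\phi$, or, on $\Xe$, one of $\phi_+$ and $\phi_-$. Then $\{\psi<\infty\}$ is $E_{2\beta}$-saturated for every countable $\beta\leq\delta$.
\end{lemma}

\begin{proof}
Let $Q_\beta=\{(k,z):z\in P_k^{(\beta)}\}$. By Lemma \ref{lem:CA}(1), no link starts at, ends at, or passes over a point $q\in Q_0\cup\{\infty\}$. For $\Xe$, links also preserve signs. So by Lemma \ref{lem:rigid}, $\{\psi<q\}$ is $E_0$-saturated for each such $q$. This includes the case $\beta=0$ of the lemma.

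Call $q\in\Omega$ a \emph{$\beta$-cut} if $\{\psi<q\}$ or $\{\psi\leq q\}$ is $E_{2\beta}$-saturated. Suppose $q$ is a limit from below of $\beta$-cuts, and $\psi(x)<q\leq\psi(y)$. Choose a $\beta$-cut $q'$ with $\psi(x)<q'<q$. The open set $\{\psi<q'\}\times\{\psi>q'\}$ contains $(x,y)$ and misses $E_{2\beta}$. Hence $\{\psi<q\}$ is saturated for $E_{2\beta+1}$, and therefore for $E_{2\beta+2}$. Likewise, if $q$ is a limit from above of $\beta$-cuts, then $\{\psi\leq q\}$ is $E_{2\beta+2}$-saturated.

It follows by induction that every point of $Q_\beta$ is a $\beta$-cut. At a limit stage, one of the two sets is saturated at cofinally many earlier stages, and hence for their union.

If $\beta<\delta$, then $P_k^{(\beta)}\neq\emptyset$ for all large $k$. So $\infty$ is a limit from below of $\beta$-cuts, and $\{\psi<\infty\}$ is $E_{2\beta+2}$-saturated. Taking unions at limits completes the proof.
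\end{proof}

\begin{prop}\label{prop:lower}
If $T$ is ill-founded, neither SFT has TCPE. If $T$ is well-founded, then $E_{2\delta}\neq X^2$ for $X=\Xo$, and $E_{2\delta+1}\neq X^2$ for $X=\Xe$.
\end{prop}

\begin{proof}
Static diagrams show that $\ell$ takes the values $\bot$, $\top$ and $\infty$. So $\{\phi<\infty\}$ is nonempty and proper, and Lemma \ref{lem:saturated} gives the first two claims. In $\Xe$, the sets $\{\phi_+<\infty\}$ and $\{\phi_-<\infty\}$ are nonempty, disjoint, open and $E_{2\delta}$-saturated. Their product therefore misses $E_{2\delta+1}$.
\end{proof}

\subsection{Upper bounds on the rank}

In this subsection $T$ is well-founded. For rows $r$ and $r'$, write $r\,S_0\,r'$ if finitely many successive moves turn $r$ into $r'$, with one restriction: (M2) is used only on a cell immediately following a word $\ls^k\lb^\epsilon w$, where $\ls^k$ is a maximal run and $w$ is $k$-certified. Let $(S_\beta)$ be the hierarchy of $S_0$ on the space of rows. Write $\sim$ for the equivalence relation $S_{2\delta}$.

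\begin{lemma}\label{lem:transfer}
Fix a drift and a 1-Lipschitz function $e$ depending only on $i$. Let $x(r)$ be the realization of the static diagram with these data and row $r$. Then $r\mapsto x(r)$ sends $S_0$ into $E_1$, and $S_\beta$ into $E_\beta$ for $\beta\geq1$.
\end{lemma}

\begin{proof}
The map is continuous, so it suffices to treat $S_0$. Let $r\,S_0\,r'$ and fix $N$. Form a diagram with the given $e$ whose rows equal $r$ far below the axis. Going up, perform the moves one at a time, separated by long pauses, and reach $r'$ well below row $-N$.

For each use of (M2), fill in $c$ on a triangle as in Lemma \ref{lem:cone}, starting from a word $g$ which witnesses the certification. The leftmost column of the triangle is not bound, since the run $\ls^k$ is maximal, so (D2) holds. Put $c=\varnothing$ elsewhere, and define the upper half-plane by reflection.

The realization of this diagram is homoclinic to $x(r)$, and it tends to $x(r')$ as $N\to\infty$.
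\end{proof}

In the next lemma $y$ is a left-infinite word which does not end in $\ls$, and the pins are arbitrary but held fixed.

\begin{lemma}\label{lem:step}
Let $k\geq1$. The rows $r(z)=y\,\ls^k\lb^\epsilon z\,\lL^\infty$, for finite $z\in\mathcal C$, are all $\sim$-equivalent. Moreover,
\[y\,\ls^k\la^\epsilon\lL^\infty\ \sim\ r(\lL)\ \sim\ y\,\ls^{k+1}\la^\epsilon\lL^\infty,\]
where for the second equivalence with $\epsilon=-$ we assume that the last $\ls$ in $\ls^{k+1}$ is unpinned.
\end{lemma}

\begin{proof}
Putting $r(z)=y\,\ls^k\lb^\epsilon z$ for infinite $z$ makes $r$ continuous on $\mathcal C$. Moves (M1) and (M6) show that $r(z)\,S_0\,r(z')$ for each pair in \eqref{eq:tour}. Call a binary word $w$ \emph{$\beta$-good} if $r(w\lL)\,S_{2\beta}\,r(w\lR)$. By \eqref{eq:tour}, if $w0$ and $w1$ are $\beta$-good then so is $w$.

We claim that $w$ is $\beta$-good whenever $[w]\cap P_k^{(\beta)}=\emptyset$. By compactness and the last remark, it suffices to show that all sufficiently long prefixes of any $z\in2^\omega\setminus P_k^{(\beta)}$ are $\beta$-good. For $\beta=0$ this follows from Lemma \ref{lem:CA}(2) and (M2). For limit $\beta$ it follows from the inductive hypothesis.

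Suppose $z\notin P_k^{(\beta+1)}$. Any sufficiently long prefix $v$ of $z$ satisfies $[v]\cap P_k^{(\beta)}\subseteq\{z\}$. Every extension of $v$ which is not a prefix of $z$ is then $\beta$-good. By \eqref{eq:tour}, each longer prefix $v'$ of $z$ satisfies
\[r(v\lL)\,S_{2\beta}\,r(v'\lL)\qquad\text{and}\qquad r(v\lR)\,S_{2\beta}\,r(v'\lR).\]
Both $r(v'\lL)$ and $r(v'\lR)$ tend to $r(z)$. Hence $r(v\lL)\,S_{2\beta+1}\,r(z)\,S_{2\beta+1}\,r(v\lR)$, and $v$ is $(\beta+1)$-good. This proves the claim.

Since $P_k^{(\delta)}=\emptyset$, every word is $\delta$-good. Induction on length using \eqref{eq:tour} now gives $r(z)\sim r(\lL)$ for every finite $z$.

Finally, (M3) turns $y\,\ls^k\la^\epsilon\lL^\infty$ into $r(\lL)$. Moves (M4) and (M5) turn $r(\lR)$ into $y\,\ls^k\lb^\epsilon\la^\epsilon\lL^\infty$ and then into $y\,\ls^{k+1}\la^\epsilon\lL^\infty$.
\end{proof}

\begin{lemma}\label{lem:rows}
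Let $r$ be a finite row. For $\Xo$, the row $r$ is $\sim$-equivalent to the blank row. For $\Xe$, it is joined to the blank row by two steps of $S_{2\delta+1}$.
\end{lemma}

\begin{proof}
We first show that $r$ is $\sim$-equivalent to a finite row $r_0$ whose letters are all $\lL$. We use induction on the number of letters $\ls$. If there are none, apply (M6) from left to right.

Otherwise consider the last maximal run $\ls^k$. By (M7) we may assume that it is followed by $\la^\epsilon$ or $\lb^\epsilon$. In the first case, (M6) clears the later letters and gives $y\,\ls^k\la^\epsilon\lL^\infty$. In the second case, by (M4) we may assume that the bits after $\lb^\epsilon$ are followed by $\lL$, $\lM$ or $\lR$. Then (M6) clears the rest, and Lemma \ref{lem:step} again gives $y\,\ls^k\la^\epsilon\lL^\infty$.

Now shorten the run one letter at a time by Lemma \ref{lem:step}, and remove its last remaining letter by (M5). When $\epsilon=-$, use (M8) to unpin each $\ls$ just before it is removed. This completes the induction. For $\Xo$, move (M9) then removes any remaining pins.

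For $\Xe$, fix a cell to the left of all the pins of $r_0$. Let $r_k^\epsilon$ be the row with the pins of $r_0$ and the letters ${}^\infty\lL\,\ls^k\la^\epsilon\lL^\infty$, where the run starts at that cell. By (M6), (M7) and Lemma \ref{lem:step}, we have $r_0\sim r_k^+$ for every $k\geq1$. When $k$ is large, all the pins of $r_k^-$ lie on the run, so the procedure above takes $r_k^-$ to the blank row. The sequences $r_k^+$ and $r_k^-$ have the same limit $r_\infty$. Thus both $r$ and the blank row are $S_{2\delta+1}$-related to $r_\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
If $\delta\geq1$, then $E_{2\delta+1}=X^2$ for $X=\Xo$. For every $\delta$, any two points of $\Xe$ are joined by ten steps of $E_{2\delta+1}$.
\end{prop}

\begin{proof}
Let $o$ be the realization of the static blank diagram with $e=0$ and zero drift. Let $\mathcal D$ be the set of translates of realizations of patches with finitely supported drift. By Lemma \ref{lem:patch}, $\mathcal D$ is dense.

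Each $x\in\mathcal D$ is homoclinic to the realization of a static diagram with a finite row, a bounded $e$, and the same drift. Keeping this drift, let $x_e$ be the realization of the static blank diagram with that $e$, and let $x_0$ be the one with $e=0$. By Lemmas \ref{lem:transfer} and \ref{lem:rows}, the static realization is related to $x_e$ by $E_{2\delta}$ in the odd case, and by two steps of $E_{2\delta+1}$ in the even case.

Truncate each coordinate of $e$ at $v$ to absolute value at most $\max(2N-\|v\|,0)$. The result is 1-Lipschitz and finitely supported. With blank rows it gives a realization which is homoclinic to $x_0$ and tends to $x_e$ as $N\to\infty$. So $(x_e,x_0)\in E_1$.

The same argument with $e$ constant shows that $x_0$ is $E_1$-related to all its translates. Since the drift is finitely supported, $o$ is a limit of these translates. So $(x_0,o)\in E_1$.

In the odd case we conclude that $\mathcal D$ lies in a single $E_{2\delta}$-class, and hence $E_{2\delta+1}=X^2$. In the even case each point of $\mathcal D$ is joined to $o$ by five steps of $E_{2\delta+1}$. A composition of closed relations on a compact space is closed, so the same is true of every point of $X$.
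\end{proof}

\subsection{Main results}

Propositions \ref{prop:gluing}, \ref{prop:lower} and \ref{prop:upper} together give the following.

\begin{theorem}\label{thm:family}
For every computable tree $T$, the SFTs $\Xo$ and $\Xe$ are $10^6n$-block gluing and have dense periodic points. If $T$ is ill-founded, neither has TCPE. If $T$ is well-founded of rank $\delta$, then $\Xe$ has TCPE rank $2\delta+2$, and if $\delta\geq1$ then $\Xo$ has TCPE rank $2\delta+1$.\qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
The map $T\mapsto\Xe$ is computable, and by Theorem \ref{thm:family} it reduces well-foundedness to TCPE. Since TCPE is $\Pi^1_1$ and mixing is arithmetic, the set of mixing $\Z^2$-SFTs with TCPE is $\Pi^1_1$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranks}]
Clearly (3) implies (2). Ranks of SFTs are computable and nonzero, so (2) implies (1) by Proposition \ref{prop:nolimit}. For (1) implies (3), the full shift has rank 1. Every other computable successor ordinal is $2\delta+2$, or $2\delta+1$ with $\delta\geq1$, for some computable $\delta$. Apply Theorem \ref{thm:family} to a computable tree of rank $\delta$.
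\end{proof}

\begin{corollary}\label{cor:d}
Theorems \ref{thm:complete} and \ref{thm:ranks} hold for $\Z^d$-SFTs, for every $d\geq2$, with block gluing defined using cubes.
\end{corollary}

\begin{proof}
Let $\tilde X=X^{\Z^{d-2}}$ be the $\Z^d$-SFT whose planar slices are independent points of $X$. Working one slice at a time, we see that it inherits dense periodic points and $10^6n$-block gluing. So its TCPE hierarchy $(\tilde E_\beta)$ is again that of the homoclinic relation.

Projection to a slice sends $\tilde E_\beta$ into $E_\beta$, so Proposition \ref{prop:lower} carries over. Conversely, varying a single slice gives continuous maps $X\to\tilde X$ which preserve homoclinic pairs. Thus $\tilde E_{2\beta}$ contains every pair which is $E_{2\beta}$-related in finitely many slices and equal in the others. Taking closures, $\tilde E_{2\beta+1}$ is the full product of the relations $E_{2\beta+1}$. So Proposition \ref{prop:upper} carries over too. The remaining facts used above were stated for all $d$.
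\end{proof}

In the plane, Theorems \ref{thm:complete} and \ref{thm:short} place the transition from arithmetic to $\Pi^1_1$-complete at a linear gap, with constant between $1$ and $10^6$. We have not tried to optimize the upper bound, and we do not know whether it can be brought down to 1.

\begin{question}\label{q}
Is TCPE $\Pi^1_1$-complete among the $\Z^2$-SFTs which are $(cn+O(1))$-block gluing, for every $c>1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGR} S. Barbieri and F. Garc\'ia-Ramos, \emph{A hierarchy of topological systems with completely positive entropy}, J. Anal. Math. 143 (2021). arXiv:1803.01948.

\bibitem{Bl92} F. Blanchard, \emph{Fully positive topological entropy and topological mixing}, in Symbolic Dynamics and its Applications, Contemp. Math. 135, 1992.

\bibitem{Bl93} F. Blanchard, \emph{A disjointness theorem involving topological entropy}, Bull. Soc. Math. France 121 (1993).

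\bibitem{DGR} U. B. Darji and F. Garc\'ia-Ramos, \emph{Local entropy theory and descriptive complexity}. arXiv:2107.09263.

\bibitem{GS} S. Gangloff and M. Sablik, \emph{Quantified block gluing, aperiodicity and entropy of multidimensional SFT}. arXiv:1706.01627.

\bibitem{KL} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007).

\bibitem{Led} F. Ledrappier, \emph{Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris 287 (1978).

\bibitem{Pav} R. Pavlov, \emph{Topologically completely positive entropy and zero-dimensional topologically completely positive entropy}, Ergodic Theory Dynam. Systems 38 (2018). arXiv:1508.05064.

\bibitem{Sacks} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Salo} V. Salo, \emph{Entropy pair realization}. arXiv:1904.01285.

\bibitem{ST} V. Salo and I. T\"orm\"a, \emph{Two block gluing constructions}. arXiv:2605.31237.

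\bibitem{W} L. Westrick, \emph{Topological completely positive entropy is no simpler in $\Z^2$-SFTs}. arXiv:1904.11444.

\end{thebibliography}

\end{document}
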